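\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\D}{\mathcal{D}}

\title{Non-Uniqueness of the Steady Inviscid Limit for\\ Navier-Stokes Flows around a Rotating Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that vanishing viscosity does not select a steady Euler flow in three dimensions. Consider unforced flow between two rigidly rotating cylinders with the no-slip condition. For every fixed pair of rotation speeds violating Rayleigh's criterion, the steady Navier-Stokes solutions have a continuum of distinct inviscid limits. The convergence is uniform, with uniformly bounded vorticity. The limits are explicit planar circular flows of non-constant vorticity, in contrast with the Prandtl-Batchelor law. They are produced by Taylor vortices of width and speed $O(\sqrt\nu)$, which we construct by means of a comparison principle.
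\end{abstract}

\tableofcontents

\section{Introduction}

Fix $R>1$, and let $\Omega=\{1<r<R,\ z\in\mathbb R/2\pi\mathbb Z\}$ in cylindrical coordinates $(r,\theta,z)$. Our subject is the steady problem
\begin{equation}\label{NS}
\left.\begin{aligned}
&\bu\cdot\nabla\bu+\nabla P=\nu\Delta\bu\\
&\nabla\cdot\bu=0
\end{aligned}\right\}\ \text{in }\Omega,
\qquad \bu|_{r=1}=e_\theta,\qquad \bu|_{r=R}=\frac{M_b}{R}e_\theta .
\end{equation}
Both $\bu$ and $P$ are periodic in $z$, and $R,M_b$ do not depend on $\nu$. For every $\nu$, one solution is the Couette flow $r^{-1}M_c(r)e_\theta$, where
\[
M_c(r)=1+\beta-\beta r^2,\qquad \beta=\frac{1-M_b}{R^2-1}.
\]
At $\nu=0$ every circular flow $r^{-1}M(r)e_\theta$ solves the equations. We ask which of these are limits of solutions to \eqref{NS}. Determining the inviscid limit of steady flows is one of the problems on Yudovich's list \cite{Y2}.

In domains with an inflow boundary, the Euler flow is an input, and the task is to justify Prandtl's expansion around it. This was done over a moving plate by Guo and Nguyen \cite{GN}, and by Iyer \cite{I} for general circular flows in a sector outside a rotating disk. For motionless walls see \cite{GM,GI,IM}, and for an axisymmetric setting see \cite{GLMZ}.

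When the streamlines close up, viscosity must itself choose the Euler flow. In the plane, the Prandtl-Batchelor law \cite{B} says that it chooses constant vorticity. Gui, Xie and Xu \cite{GXX} proved this for smooth limits in bounded planar domains, under convergence in $L^\infty_{loc}\cap H^1_{loc}$. Prandtl expansions with closed streamlines have been justified in the disk, in the annulus and outside a disk \cite{FGLT1,FGLT2,PZ}. We show that this selection is lost once the viscous solutions are allowed to depend on $z$, even if their limit does not.

The mechanism comes from the applied literature. Hall and Lakin \cite{HL} found by formal asymptotics that short-wavelength vortices can hold the mean flow at marginal stability, an idea that goes back to Malkus \cite{Ma}. Denier \cite{De} developed the formal theory for rotating cylinders, and Deguchi \cite{Dg} gives further asymptotics and computations. The profiles we obtain are those which this theory predicts. Our contribution is to prove that exact solutions converge to them. The rigorous bifurcation theory of Taylor vortices \cite{V,Y1,CI}, including the recent small-gap analysis \cite{BGIY}, does not give a departure from Couette flow which persists as $\nu\to0$ for fixed cylinders and speeds. To our knowledge, a continuum of inviscid limits for \eqref{NS} has not been established before.

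\subsection{Mean Flow and Vortex Expansion}

We look for axisymmetric solutions $\bu=r^{-1}(-\psi_z e_r+Me_\theta+\psi_re_z)$. With $D=\p_r^2-r^{-1}\p_r+\p_z^2$, the equations are
\begin{equation}\label{axi}
\nu D^2\psi=r^2\,\bu\cdot\nabla\frac{D\psi}{r^2}+\frac{(M^2)_z}{r^2},\qquad \nu DM=\bu\cdot\nabla M .
\end{equation}
Let $1/\ep$ be an integer of order $\nu^{-1/2}$, and set
\[
x=\frac{r-1}{\ep}\in[0,X],\qquad X=\frac{R-1}{\ep},\qquad y=\frac z\ep,\qquad \lambda=\frac{\ep^4}{\nu^2}.
\]
Functions of $r$ are freely regarded as functions of $x$. We write
\begin{equation}\label{ansatz}
\begin{gathered}
\psi=\nu\phi(x,y),\qquad M=N(r)+\ep\, m(x,y),\\
\phi=-\sum_{j\ge1}\phi_j(x)\sin jy,\qquad m=\sum_{j\ge1}m_j(x)\cos jy .
\end{gathered}
\end{equation}
We call $U_j=(\phi_j,m_j)$ the $j$-th harmonic of $U=(\phi,m)$, and use the same convention for every (odd, even) pair. Let $\langle\cdot\rangle$ be the average in $y$, and put
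\[
\Pi g=g-\langle g\rangle,\qquad \{\phi,g\}=\phi_xg_y-\phi_yg_x,\qquad \D=\Delta-\frac\ep r\p_x,
\]
where from now on $\Delta=\p_x^2+\p_y^2$. Then \eqref{axi} becomes
\begin{equation}\label{scaled}
\D^2\phi=r\{\phi,r^{-2}\D\phi\}+2\lambda r^{-2}(N+\ep m)m_y,\qquad \D M=r^{-1}\{\phi,M\}.
\end{equation}
The average of the second equation says that, for a constant $T$,
\begin{equation}\label{flux}
2N-rN_r+E=T,\qquad E:=-\langle\phi_ym\rangle=\frac12\sum_j j\phi_jm_j .
\end{equation}
Define
\begin{equation}\label{ab}
a=\frac{2N}{r^2},\qquad b=\frac{T}{r^2}-a,\qquad\text{so that}\qquad -\frac{N_r}{r}=b-\frac{E}{r^2}.
\end{equation}
The rest of \eqref{scaled} reads
\begin{equation}\label{fluct}
\big(\Delta^2\phi-\lambda a\,m_y,\ -\Delta m+b\,\phi_y\big)=F(U,E):=Q(U)+\big(0,\ r^{-2}E\phi_y\big)+\ep S(U),
\end{equation}
where
\begin{align*}
Q(U)&=r^{-1}\big(\{\phi,\Delta\phi\},\ -\Pi\{\phi,m\}\big),\\
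\ep S(U)&=\Big((\Delta^2-\D^2)\phi+r\{\phi,r^{-2}\D\phi\}-\frac1r\{\phi,\Delta\phi\}+\frac{2\lambda\ep}{r^2}mm_y,\ -\frac\ep r m_x\Big).
\end{align*}
Note that $S$ is a sum of linear and quadratic terms with bounded, $y$-independent coefficients. It contains at most three derivatives of $\phi$ and one of $m$.

\subsection{Boundary Data}

We assume throughout that $M_b<1$, that is, $\beta>0$. This is exactly the case in which Rayleigh's criterion $(M_c^2)_r\ge0$ fails somewhere. It includes an outer cylinder at rest and all counter-rotating cylinders. The no-slip condition becomes
\begin{equation}\label{bc}
\phi_j=\p_x\phi_j=m_j=0\quad\text{at }x=0,X,
\end{equation}
together with $N(1)=1$ and $N(R)=M_b$. By \eqref{flux}, the last two conditions determine the mean flow from $E$:
\begin{equation}\label{mean}
\frac{N}{r^2}=1-\int_1^r\frac{T-E}{s^3}\,ds,\qquad
T=\sigma+\frac{\int_1^RE\,s^{-3}ds}{\int_1^Rs^{-3}ds},\qquad \sigma:=2(1+\beta).
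\end{equation}
The torque on the inner cylinder, per unit length, is $\mathcal T^\nu=2\pi\nu\langle 2M-M_r\rangle|_{r=1}=2\pi\nu T$. For Couette flow it equals $2\pi\nu\sigma$.

\subsection{Main Result}

\begin{definition}\label{defprofile}
For $\rho>1$ close to $1$, let $M_\rho\in C^{1,1}[1,R]$ be given by
\begin{equation}\label{profile}
M_\rho(r)=\begin{cases}
\big(1-\frac k4(r^4-1)\big)^{1/2},&1\le r\le\rho,\\[1mm]
M_\rho(\rho)-\dfrac{k\rho^2(r^2-\rho^2)}{4M_\rho(\rho)},&\rho\le r\le R,
\end{cases}
\end{equation}
where $k=k(\rho)$ is the solution near $4\beta$ of $M_\rho(R)=M_b$.
\end{definition}

At $(\rho,k)=(1,4\beta)$, the function $M_\rho(R)-M_b$ vanishes. Its derivatives there in $k$ and $\rho$ are $-\frac14(R^2-1)$ and $-2\beta(1+\beta)(R^2-1)$. So $k(\rho)$ is well defined and strictly decreasing near $\rho=1$. The vorticity $M_\rho'/r$ is strictly decreasing on $[1,\rho]$ and constant on $[\rho,R]$. In particular, the profiles $M_\rho$ differ from each other and from $M_c$.

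\begin{theorem}\label{main}
Let $R>1$ and $M_b<1$. There is $\rho_0\in(1,R)$ with the following property. For every $\rho\in(1,\rho_0)$ and every $0<\nu<\nu_0(\rho)$, problem \eqref{NS} has a smooth axisymmetric solution $\bu^\nu$, and
\begin{equation}
\lim_{\nu\to0}\Big\|\bu^\nu-\frac{M_\rho(r)}{r}e_\theta\Big\|_{L^\infty(\Omega)}=0,\qquad \sup_{\nu}\|\nabla\bu^\nu\|_{L^\infty(\Omega)}<\infty .
\end{equation}
Moreover, $\bu^\nu$ differs from its average in $z$ by $O(\sqrt\nu)$ in $L^\infty$, and
\begin{equation}\label{torque}
\lim_{\nu\to0}\frac{\mathcal T^\nu}{2\pi\nu}=2M_\rho(\rho)-\rho M_\rho'(\rho)>\sigma .
\end{equation}
\end{theorem}

\begin{corollary}[Failure of selection]\label{cor}
For fixed $R>1$ and $M_b<1$, the uniform inviscid limits of solutions to \eqref{NS} include a continuum of distinct Euler flows, and the limits of $\mathcal T^\nu/\nu$ include an interval. There is a single sequence of solutions, with $\nu\to0$, which has every $r^{-1}M_\rho e_\theta$, $1<\rho<\rho_0$, as a limit point.
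\end{corollary}

\begin{remark}
Planar solutions cannot behave in this way. Suppose that they have uniformly bounded gradients and converge uniformly to $r^{-1}M(r)e_\theta$, with $M>0$ on $(1,R)$. Let $\Psi$ and $\omega$ be their stream function and vorticity. For a cutoff $\chi\ge0$ supported strictly between the limiting wall values of $\Psi$, test the vorticity equation with $\chi(\Psi)\omega$ and the momentum equation with $\chi(\Psi)\bu$. This gives
\[
\int\chi(\Psi)|\nabla\omega|^2=\frac12\int\omega^2\,\nabla\cdot\nabla\chi(\Psi)\le C,\qquad \int\chi(\Psi)\nabla\Psi\cdot\nabla\omega=0 .
\]
The first bound lets us pass to the limit in the second identity. Hence the limit has constant vorticity, and $M=M_c$.
\end{remark}

\begin{remark}
The number $\rho_0-1$ is independent of $\nu$, but our proof needs it to be small. We do not justify the formal theory for larger $\rho$, and we make no claim about dynamical stability.
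\end{remark}

\subsubsection*{Function Space Preliminaries}

Given $\rho$, set $k=k(\rho)$, $\mu=4\beta/k-1$ and $1/\ep=\lfloor k^{1/4}\nu^{-1/2}\rfloor$. Then $\mu>0$ tends to $0$ as $\rho\to1$, and $\lambda\to1/k$ as $\nu\to0$. We may assume $|4\beta\lambda-1-\mu|\le\mu^{3/2}$.

The constants $c,C$, and those in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $R$ and $M_b$. We first take $\mu$ small, and then $\ep$ small depending on $\mu$. The symbol $o(1)$ refers to $\ep\to0$ at fixed $\mu$. We write $s_\pm=\max\{\pm s,0\}$.

\begin{definition}
For a weight $w(x)>0$ and $g=\sum_{j\in\mathbb Z}g_j(x)e^{ijy}$, let $[g]_w=\sum_j\sup_x|g_j|/w$. For $U=(\phi,m)$ let
\[
\|U\|_w=\sum_{i+l\le3}[\p_x^i\p_y^l\phi]_w+\sum_{i+l\le1}[\p_x^i\p_y^lm]_w .
\]
Define $\|U\|'_w$ in the same way, with $4$ and $2$ derivatives in place of $3$ and $1$.
\end{definition}

We have $[g\tilde g]_{w\tilde w}\le[g]_w[\tilde g]_{\tilde w}$. On a bounded interval, a set which is bounded in $\|\cdot\|_1'$ is precompact in $\|\cdot\|_1$. This follows from the Arzel\`a-Ascoli theorem and the extra factor of $j$.

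\subsubsection*{Outline of Proof}

Suppose that the coefficients in \eqref{fluct} are frozen and $\ep S$ is dropped. If $A,B$ are constants, then $U=(-A\sin y,B\cos y)$ satisfies $Q(U)=0$. It is a nonzero solution only if $\lambda a(b-E/r^2)=1$. By \eqref{ab} this means $(N^2)_r=-r^3/\lambda$, which is the first line of \eqref{profile}. We must connect these vortices to the wall on one side and to a laminar region on the other, across an interval whose length in $x$ tends to infinity. We do not expand in either transition layer. Instead we trap the first harmonic between explicit barriers.

\subsubsection*{Step I: Mean Flow Estimates}

We treat $E$ as an unknown in the convex set
\[
\mathcal E=\Big\{E\in C^1[0,X]:\ |E|+|E_x|\le\mu^{3/4},\ \int_1^R|E|\,dr\le\mu^{3/2}\Big\},
\]
and define $N,T,a,b$ by \eqref{mean} and \eqref{ab}. Let $V=1-\lambda a_+b$. The vortices will occupy the region $V<0$.

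\begin{lemma}\label{lemmean}
For $E\in\mathcal E$ we have $-C\le a\le2$, $b=2\beta+O(\mu^{3/2})$ and $|a_x|+|b_x|+|b_{xx}|\lesssim\ep$. The function $V$ has a unique zero $r_0$, which depends continuously on $E$ and satisfies $r_0-1\approx\mu$. Moreover,
\begin{equation}\label{Vbounds}
\frac12\le\frac{-V}{\sigma(r_0-r)}\le2\quad\text{for }r<r_0,\qquad V\approx r-r_0\quad\text{for }r>r_0 .
\end{equation}
\end{lemma}

Fix a smooth function $p(t)\ge\max\{1,\sqrt{t_+}\}$, equal to $1$ for $t\le0$ and to $\sqrt t$ for $t\ge2$. Define
\[
h=(\sigma\ep)^{1/3},\qquad t=\frac{\sigma(r_0-r)}{h^2},\qquad W=h\,p(t),\qquad\Lambda=h^2\sqrt{1+t^2}.
\]
Then $\p_xt=-h$. The scale of $t$ is that of the Painlev\'e layer in \cite{HL}. We will use the following facts, all immediate from the definitions:
\begin{equation}\label{weights}
\begin{gathered}
h\le W\lesssim\sqrt\mu,\qquad W^2+|V|\lesssim\Lambda\lesssim1,\qquad \ep\lesssim h\Lambda,\qquad r-1\lesssim\mu+\Lambda,\\
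|\p_x^iW|\lesssim h^iW,\qquad|\p_x^i\Lambda|\lesssim h^i\Lambda\quad(i\le4),\qquad\int_1^RW^2dr\lesssim\mu^2 .
\end{gathered}
\end{equation}

\subsubsection*{Step II: Linear Estimate}

Everything except the critical part of the first harmonic is controlled by the next result.

\begin{theorem}\label{thmlin}
Given $C_1$, there are $\kappa_0,C_2>0$ such that the following holds for all $j\ge1$ and $X\ge1/\kappa_0$. Let $\alpha,\gamma$ and $w>0$ be Lipschitz functions with
\[
|\alpha|+|\gamma|\le C_1,\qquad\alpha\gamma\le\tfrac34j^4,\qquad|\alpha_x|+|\gamma_x|+|w_x|/w\le\kappa_0 .
\]
Then, for continuous $H_1,H_2$, the system
\begin{equation}\label{lin}
(j^2-\p_x^2)^2\phi_j-j\alpha m_j=H_1,\qquad(j^2-\p_x^2)m_j-j\gamma\phi_j=H_2
\end{equation}
with the conditions \eqref{bc} has a unique solution, and
\begin{equation}\label{linest}
\sup_x\frac1w\Big(\sum_{i\le4}j^{4-i}|\p_x^i\phi_j|+\sum_{i\le2}j^{2-i}|\p_x^im_j|\Big)\le C_2\sup_x\frac{|H_1|+|H_2|}{w}.
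\end{equation}
The estimate also holds for bounded solutions on $\mathbb R$, when $\alpha,\gamma,w$ are constant.
\end{theorem}

\subsubsection*{Step III: Positivity Estimate}

The critical part is $U^p=(-A(x)\sin y,B(x)\cos y)$. Let $f(A)=A-\frac12A^3$.

\begin{theorem}[Positivity Estimate]\label{thmpos}
There is $\eta\in(0,1)$, depending only on $R$ and $M_b$, and there are functions $A^-\le A^+$, depending continuously on $E\in\mathcal E$, with $|A^\pm|\lesssim W$ and the following property. If $\hat A,G_1,G_2$ are continuous, $A^-\le\hat A\le A^+$ and $|G_1|,|G_2|\le\eta\Lambda W$, then the solution of
\begin{equation}\label{primary}
\begin{gathered}
(1-\p_x^2)^2A=\lambda a_+B+G_1,\qquad(1-\p_x^2)B=bf(\hat A)+G_2,\\
A=A_x=B=0\quad\text{at }x=0,X,
\end{gathered}
\end{equation}
satisfies $A^-\le A\le A^+$. Furthermore, $A^-=(\frac14+o(1))W$ at any $r\in(1,r_0)$ which stays away from both endpoints as $\ep\to0$.
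\end{theorem}

Positivity of the Green's functions in the linearized Taylor problem was used by Velte \cite{V} and Yudovich \cite{Y1}. The full nonlinear system has no such property. The point of Theorem \ref{thmpos} is that it tolerates errors $G_1,G_2$ of either sign.

\subsubsection*{Step IV: Slow Variation Estimate}

Counting powers of $W$ gives only $G=O(W^3)$, which is not small compared with $\Lambda W$. We gain the missing factor because each term of $Q(U^p)$ contains an $x$-derivative.

\begin{lemma}\label{lemslow}
Suppose that $Y=(A,A_x,A_{xx},A_{xxx},\tilde B,\tilde B_x)=O(w)$ and
\begin{equation}\label{slowsys}
(1-\p_x^2)^2A-\tilde B=O(\Lambda w),\qquad(1-\p_x^2)\tilde B-A=O(\Lambda w).
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(a)] the interval is $[0,X]$, $w=W$, and $A=A_x=\tilde B=0$ at $x=0$;
\item[(b)] the interval is $\mathbb R$, and $w\ge0$ and $\Lambda\in(0,1]$ are constants.
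\end{itemize}
Then $|A_x|+|A_{xx}|+|A_{xxx}|+|\tilde B_x|+|\tilde B-A|\lesssim\Lambda^{1/2}w$.
\end{lemma}

\subsubsection*{Step V: Nonlinear Analysis}

We apply Schauder's theorem to a truncated problem, and then show that the truncations are inactive.

\begin{theorem}\label{thmexist}
The system \eqref{flux}-\eqref{mean} has a solution with $E\in\mathcal E$ and $U=U^p+U^s$, where
\[
A^-\le A\le A^+,\qquad\|U^p\|'_W\lesssim1,\qquad\|U^s\|'_{\Lambda W}\lesssim1 .
\]
On $\{a\ge1\}$, the first harmonic of $U^s$ is $O(e^{-c/\sqrt\ep})$.
\end{theorem}

\subsubsection*{Step VI: Inviscid Limit}

The barriers determine $A$ only up to a constant factor. In Section \ref{seclimit} we prove a Liouville theorem for the frozen system, which identifies the limit exactly.

\section{Mean Flow and Linear Estimates}

\begin{proof}[Proof of Lemma \ref{lemmean}]
From \eqref{ab} and \eqref{mean},
\begin{equation}\label{abder}
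a(1)=2,\qquad a_r=-\frac{2(T-E)}{r^3},\qquad b(1)=T-2,\qquad b_r=-\frac{2E}{r^3},
\end{equation}
and $T=\sigma+O(\mu^{3/2})$. Since $\p_x=\ep\p_r$ and $E_x$ is bounded, the bounds on $a$ and $b$ follow. Also $V(1)=1-2\lambda b(1)=-\mu+O(\mu^{3/2})$.

As functions of $r$, $a$ and $\lambda b$ are within $O(\mu^{3/4})$ in $C^1$ of $2M_c/r^2$ and $\frac12$. The function $1-M_c/r^2$ is strictly increasing, and vanishes at $r=1$ with slope $\sigma$. So there is $r_1>1$, depending only on the data, such that $\sigma/2\le V_r\le2\sigma$ on $[1,r_1]$ and $c\le V\le1$ on $[r_1,R]$. The remaining statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlin}]
By the Fredholm alternative it suffices to prove \eqref{linest}. In the variable $s=jx$, the functions $u=j^4\phi_j$ and $v=j^2m_j$ solve
\[
(1-\p_s^2)^2u-j^{-1}\alpha v=H_1,\qquad(1-\p_s^2)v-j^{-3}\gamma u=H_2 .
\]
The top derivatives are controlled by these equations, so we need only bound
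\[
J=\sup w^{-1}\Big(\sum_{i\le3}|\p_s^iu|+\sum_{i\le1}|\p_s^iv|\Big).
\]
If the estimate fails, there is a sequence of problems with $\kappa_0\to0$, $J=1$ and $\sup|H_i|/w\to0$. Translate to a point where the supremum is nearly attained, and divide by the value of $w$ there. A subsequence converges locally in $C^3\times C^1$ to a nonzero bounded solution of
\[
(1-\p_s^2)^2u=\bar\alpha v,\qquad(1-\p_s^2)v=\bar\gamma u,
\]
with constants satisfying $\bar\alpha\bar\gamma\le\frac34$. It is defined on $\mathbb R$, or on a half-line with $u=u_s=v=0$ at the endpoint.

The characteristic equation $(1-\xi^2)^3=\bar\alpha\bar\gamma$ has no root on the imaginary axis, so the solution decays exponentially. If $\bar\alpha\bar\gamma=0$, the system is triangular, and testing the equations one after the other gives $u=v=0$. Otherwise we rescale $v$ so that $|\bar\alpha|=|\bar\gamma|$. Then $|\bar\alpha+\bar\gamma|<2$, and
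\[
\int u_{ss}^2+2u_s^2+u^2+v_s^2+v^2=(\bar\alpha+\bar\gamma)\int uv
\]
again gives $u=v=0$. This is a contradiction. The same argument applies on $\mathbb R$.
\end{proof}

\section{Positivity Estimate}

This section contains the proof of Theorem \ref{thmpos}.

\subsection*{Step I: Comparison Principle}

\begin{claim}\label{comparison}
Let $u\in C^4[0,X]$ satisfy $(1-\p_x^2)^2u\ge0$, and $u\ge|u_x|$ at $x=0,X$. Then $u\ge0$.
\end{claim}

\begin{proof}
The function $v=u_{xx}-u$ satisfies $v_{xx}\ge v$. By the maximum principle it is negative between any two points where it is negative. So $I=\{v<0\}$ is an interval, possibly empty.

To the left of $I$ (everywhere, if $I$ is empty) we have $(e^{-x}(u+u_x))_x=e^{-x}v\ge0$. Hence $(e^xu)_x\ge0$, and $u\ge0$ there. By symmetry, $u\ge0$ to the right of $I$. On $I$ we have $(1-\p_x^2)u>0$ with nonnegative boundary values, so $u\ge0$ there too.
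\end{proof}

\subsection*{Step II: Construction of Barriers}

Define
\[
\mathcal N(A)=3A_{xx}-VA-\tfrac12(1-V)A^3,
\]
and note that $0\le1-V\le2$.

\begin{claim}\label{barriers}
There are smooth functions $A^-\le A^+$, and $c_0>0$ depending only on the data, such that
\begin{equation}\label{bar}
\mp\mathcal N(A^\pm)\ge c_0\Lambda W,\qquad|\p_x^iA^\pm|\lesssim W^{i+1}\quad(i\le4).
\end{equation}
At $x=0,X$ they satisfy $\pm A^\pm\ge c_0W$.
\end{claim}

\begin{proof}
Put $q=-V/h^2$. By \eqref{Vbounds}, $t/2\le q\le2t$ for $t\ge0$, and $q\le ct$ for $t\le0$. For a function $\Phi(t)$,
\[
h^{-3}\mathcal N(h\Phi)=3\Phi''+q\Phi-\tfrac12(1-V)\Phi^3,\qquad h^{-3}\Lambda W=p\sqrt{1+t^2}.
\]

\emph{Upper barrier.} Take $A^+=KW$ with $K$ large. For $t\le-1$ we have $p=1$, so $h^{-3}\mathcal N(A^+)\le cKt$. For $t\ge-1$ we have $1-V\ge\frac12$, $q\le2p^2$ and $\sqrt{1+t^2}\le2p^2$. There
\[
h^{-3}\mathcal N(A^+)\le K(3|p''|+2p^3)-\tfrac14K^3p^3\le-p^3 .
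\]

\emph{Lower barrier away from the wall.} Let $g(t)=\sqrt t\,e^{-8/t}$ for $t>0$, and $g=0$ for $t\le0$. With $s=8/t$, we compute $t^2g''/g=s^2-s-\frac14$. This is positive for $t\le4$, and always at least $-\frac12$. Hence $3g''\ge-\frac14tg$, and since $g^2\le t_+$,
\begin{equation}\label{gineq}
3g''+qg-\tfrac1{16}g^3\ge\tfrac3{16}tg .
\end{equation}
Let $\zeta\ge0$ be smooth, with $\zeta=2-e^t$ for $t\le\frac12$ and $\zeta=0$ for $t\ge1$. Then $-3\zeta''-q\zeta$ is at least $3e^t+c|t|$ for $t\le0$, and at least $2$ for $0\le t\le\frac12$. It is bounded on $[\frac12,1]$.

Set $\Phi=\frac14g-\kappa\zeta$. Since $\Phi\le g/4$, we have $\frac12(1-V)\Phi^3\le(g/4)^3$. By \eqref{gineq}, for a small fixed $\kappa>0$,
\[
h^{-3}\mathcal N(h\Phi)\ge\tfrac3{64}tg+\kappa(-3\zeta''-q\zeta)\gtrsim p\sqrt{1+t^2}.
\]

\emph{Lower barrier near the wall.} Let $\Theta$ be smooth and nondecreasing on $[0,\infty)$, with $\Theta(s)=s^2$ for $s\le\frac12$ and $\Theta=1$ for $s\ge1$. Put
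\[
\chi(\xi)=(1+L^{-2})\Theta(\xi/L)-L^{-2}.
\]
On $[0,L/2]$ we have $3\chi''\ge6L^{-2}$ and $\chi_-\le L^{-2}$. On $[L/2,L]$, for large $L$, we have $\chi\ge\frac15$ and $\chi''=O(L^{-2})$. So we can fix $L$ such that
\begin{equation}\label{chiineq}
3\chi''+\tfrac14\chi_+-3\chi_-\ge c\quad\text{on }[0,L].
\end{equation}
Let $\delta=\sigma(r_0-1)\approx\mu$, and define
\[
A^-(x)=h\,\Phi(t)\,\chi(\sqrt\delta\,x).
\]
For $\sqrt\delta x\ge L$ this equals $h\Phi$. For $\sqrt\delta x\le L$ we have $h^2t=\delta+o(1)$. Hence, in this region, $h\Phi=\frac14\sqrt\delta+o(1)$, the $x$-derivatives of $h\Phi$ are $o(1)$, and $\Lambda W=\delta^{3/2}+o(1)$. Also $\frac12-o(1)\le-V/\delta\le2$. Since $\chi\le1$,
\[
\mathcal N(A^-)=\frac{\delta^{3/2}}4\Big(3\chi''-\frac V\delta\chi-\frac{1-V}{32}\chi^3+o(1)\Big)
\ge\frac{\delta^{3/2}}4\Big(3\chi''+\frac14\chi_+-3\chi_-+o(1)\Big),
\]
and \eqref{chiineq} gives $\mathcal N(A^-)\gtrsim\Lambda W$.

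The derivative bounds in \eqref{bar} hold because $h\le W$, and $\sqrt\delta\approx W$ where $\chi\ne1$. In particular $A^-\le A^+$ if $K$ is large. Finally, $A^-=-(\frac14L^{-2}+o(1))W$ at $x=0$, and $A^-=-(2\kappa+o(1))W$ at $x=X$.
\end{proof}

The barriers depend on $E$ only through $r_0$, and do so continuously. The last statement of Theorem \ref{thmpos} is clear from the formula for $A^-$.

\subsection*{Step III: Barriers for the System}

Define
\[
B^\pm=b\big(f(A^\pm)+A^\pm_{xx}\big)\pm2\eta\Lambda W .
\]
Recall that $\lambda a_+b=1-V$. By Lemma \ref{lemmean}, \eqref{weights} and \eqref{bar},
\begin{align*}
(1-\p_x^2)B^\pm-bf(A^\pm)&=\pm2\eta\Lambda W+O(W^5+\ep W+h^2\Lambda W),\\
(1-\p_x^2)^2A^\pm-\lambda a_+B^\pm&=-\mathcal N(A^\pm)\mp2\eta\lambda a_+\Lambda W+\big(VA^\pm_{xx}+A^\pm_{xxxx}\big).
\end{align*}
The last term in each line is $O((\mu+h)\Lambda W)$. Fix $\eta$ small compared with $c_0$, and then take $\mu$ and $\ep$ small. We obtain
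\[
\pm\big[(1-\p_x^2)B^\pm-bf(A^\pm)\big]\ge\eta\Lambda W,\qquad
\pm\big[(1-\p_x^2)^2A^\pm-\lambda a_+B^\pm\big]\ge\eta\Lambda W .
\]
At $x=0,X$, Claim \ref{barriers} and $W\lesssim\sqrt\mu$ give $\pm A^\pm\ge|A^\pm_x|$ and $\pm B^\pm\ge0$.

Now let $(A,B)$ solve \eqref{primary}. The function $f$ is increasing on $[-\frac12,\frac12]$, and $b>0$. So the maximum principle gives $B^-\le B\le B^+$. Since $a_+\ge0$, Claim \ref{comparison} applies to $A^+-A$ and to $A-A^-$. This proves Theorem \ref{thmpos}. \qed

\section{Slow Variation Estimate}

\begin{proof}[Proof of Lemma \ref{lemslow}]
Write \eqref{slowsys} as $Y_x=\mathcal AY+O(\Lambda w)$, where $\mathcal A$ is a constant matrix. Its eigenvalues are the roots of
\[
(1-\xi^2)^3-1=-\xi^2(\xi^4-3\xi^2+3).
\]
Two have negative real part and two have positive real part. The double root $0$ has eigenvector $e_0=(1,0,0,0,1,0)$, and $\mathcal Ae_1=e_0$ for $e_1=(0,1,0,0,0,1)$. Decompose
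\[
Y=y_0e_0+y_1e_1+Y^{st}+Y^{un},
\]
where the last two terms lie in the stable and unstable subspaces. It suffices to bound $y_1$, $Y^{st}$ and $Y^{un}$ by $C\Lambda^{1/2}w$.

We have $\p_xy_0=y_1+O(\Lambda w)$ and $\p_xy_1=O(\Lambda w)$. Given $x$, take an interval of length $d=\Lambda(x)^{-1/2}$ with endpoint $x$. In case (a) we have $d\le1/h\ll X$, so such an interval fits in $[0,X]$, and by \eqref{weights} the weights change on it by bounded factors. Integrating twice gives $d|y_1(x)|\lesssim w+(d+d^2)\Lambda w$. Hence $|y_1|\lesssim\Lambda^{1/2}w$.

In case (b), variation of constants gives $|Y^{st}|+|Y^{un}|\lesssim\Lambda w$, and we are done. In case (a) we have $\Lambda(X)\gtrsim1$, so $|Y|\lesssim\Lambda W$ at $x=X$. The logarithmic derivatives of the weights are $O(h)$, so integrating backward from $X$ gives $|Y^{un}|\lesssim\Lambda W$ everywhere.

It remains to bound $Y^{st}(0)$. We claim that the linear map
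\[
y_0e_0+Y^{st}\longmapsto(A,A_x,\tilde B)
\]
is injective. An element of its kernel is the initial value of a solution of $Y_x=\mathcal AY$ on $[0,\infty)$ which satisfies the boundary conditions and tends exponentially to $y_0e_0$. Multiply the two homogeneous equations by $A$ and $\tilde B$, add, and integrate:
\[
\int_0^\infty A_{xx}^2+2A_x^2+\tilde B_x^2+(A-\tilde B)^2=0 .
\]
So this solution vanishes, which proves the claim. The boundary conditions now give $|Y^{st}(0)|\lesssim|y_1(0)|+|Y^{un}(0)|\lesssim(\Lambda^{1/2}W)(0)$. Integrating forward yields $|Y^{st}|\lesssim\Lambda^{1/2}W$.
\end{proof}

\section{Nonlinear Existence}

In this section we prove Theorem \ref{thmexist}. Let $\mathcal L_j$ be the operator in \eqref{lin} with
\[
\gamma=b,\qquad\alpha=\lambda\min\{a,1\}\ \text{ if }j=1,\qquad\alpha=\lambda a\ \text{ if }j\ge2 .
\]
Since $\lambda b=\frac12+O(\mu)$ and $a\le2$, Theorem \ref{thmlin} applies to every $\mathcal L_j$, with any of the weights $1$, $W$ and $\Lambda W$.

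Write $U=U^p+U^s$, with $U^s=(\phi^s,m^s)$. We will solve \eqref{primary} with $\hat A=A$ and
\begin{equation}\label{defG}
G=(G_1,G_2)=F_1(U,E)+\big(\lambda(a-1)_+m^s_1,\ \tfrac12bA^3\big),
\end{equation}
where $F_j$ denotes the $j$-th harmonic of $F$. We couple this to
\begin{equation}\label{slaved}
\mathcal L_1U_1^s=(-\lambda a_-B,\ 0),\qquad\mathcal L_jU^s_j=F_j(U,E)\quad(j\ge2),
\end{equation}
with the conditions \eqref{bc}. Adding \eqref{primary} to the first equation of \eqref{slaved} gives the first harmonic of \eqref{fluct}. So these equations together imply \eqref{fluct}.

\subsection*{Step I: The Truncated Problem}

Let $\mathcal K$ be the closed convex set of triples $(U^p,U^s,E)$ with
\[
\|U^p\|_1\le\mu^{2/5},\qquad\|U^s\|_1\le\mu^{2/5},\qquad E\in\mathcal E .
\]
Given such a triple, compute $a,b,W,\Lambda,A^\pm$ from $E$, and then $F$ and $G$. Let $\hat A$ be the pointwise truncation of $A$ to $[A^-,A^+]$. Let $\hat G_i$ be the truncation of $G_i$ to $[-\eta\Lambda W,\eta\Lambda W]$. Define a new triple as follows.
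\begin{itemize}
\item $\bar U^p=(-\bar A\sin y,\bar B\cos y)$ solves \eqref{primary} with data $\hat A,\hat G$.
\item $\bar U^s$ solves \eqref{slaved}, with $\bar B$ in place of $B$ and with the given $F$.
\item $\bar E=-\langle\bar\phi_y\bar m\rangle$, where $(\bar\phi,\bar m)=\bar U^p+\bar U^s$.
\end{itemize}
Theorem \ref{thmlin}, with $\alpha=\lambda a_+$ and $\gamma=0$, gives $\|\bar U^p\|_W'\lesssim1$. The first harmonic of $\bar U^s$ then obeys the same bound. Since $[F]_1\lesssim\mu^{4/5}$, the remaining harmonics have total $\|\cdot\|_1'$ norm $O(\mu^{4/5})$. Therefore
\[
\|\bar U^p\|_1'+\|\bar U^s\|_1'\lesssim\sqrt\mu,\qquad|\bar E|+|\bar E_x|\lesssim W^2+\mu^{8/5}.
\]
By \eqref{weights}, the new triple belongs to $\mathcal K$ when $\mu$ is small.

For fixed $\ep$, this map is continuous in the norms $\|\cdot\|_1$ and $C^1$. Indeed, the truncations and $F$ are continuous, and by \eqref{linest} the solution operators depend continuously on their coefficients, uniformly in $j$. The image is precompact, because of the bounds in $\|\cdot\|_1'$ and because $\bar E\in C^1$ depends continuously on $(\bar U^p,\bar U^s)$. Schauder's theorem provides a fixed point. At this point $A^-\le A\le A^+$ by Theorem \ref{thmpos}, so $\hat A=A$.

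\subsection*{Step II: Estimates at the Fixed Point}

Put $\tilde B=B/b$. We have $|\hat G|+|A|^3+|V|W+\ep W\lesssim\Lambda W$ and $|b_x|+|b_{xx}|\lesssim\ep$. So \eqref{primary} has the form \eqref{slowsys} with $w=W$, and Lemma \ref{lemslow} gives
\begin{equation}\label{slowAB}
|A_x|+|A_{xx}|+|A_{xxx}|+|B_x|+|B-bA|\lesssim\Lambda^{1/2}W .
\end{equation}
Each term of $Q(U^p)$ has an $x$-derivative on one of its two factors. Since $\Lambda^{1/2}W^2\lesssim\Lambda W$, it follows that $[Q(U^p)]_{\Lambda W}\lesssim1$.

Let $Z=\|U^s\|'_{\Lambda W}$, which is finite for fixed $\ep$. The product inequality and $\ep\lesssim h\Lambda$ give
\begin{equation}\label{Qrest}
[Q(U)-Q(U^p)]_{\Lambda W}\lesssim\mu^{2/5}Z,\qquad[\ep S(U)]_{\Lambda W}\lesssim h+\ep Z .
\end{equation}
The harmonics $j\ge2$ of $r^{-2}E\phi_y$ involve only $U^s$, and contribute $O(\mu^{3/4}Z)$. Where $a<0$ we have $V=1$, so $\Lambda\gtrsim1$ there, and hence $|a_-B|\lesssim\Lambda W$. Applying Theorem \ref{thmlin} to \eqref{slaved} and summing in $j$, we find $Z\lesssim1+\mu^{2/5}Z$. Thus $Z\lesssim1$.

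If $a\ge0$ everywhere, then $U_1^s=0$. Otherwise, apply Theorem \ref{thmlin} to the first equation of \eqref{slaved} with the weight
\[
w=\exp\big(-\sqrt\ep\,\operatorname{dist}(x,\{a\le0\})\big).
\]
The sets $\{a\le0\}$ and $\{a\ge1\}$ are at distance at least $c/\ep$. So $U_1^s=O(e^{-c/\sqrt\ep})$ on $\{a\ge1\}$.

\subsection*{Step III: Removal of the Truncation}

We now estimate \eqref{defG}. The first harmonic of $Q(U^p)$ is zero, since a product of two first harmonics contains only the modes $0$ and $2$. By \eqref{Qrest}, the terms $Q$ and $\ep S$ therefore contribute $O((\mu^{2/5}+h)\Lambda W)$ to $G$. The term $\lambda(a-1)_+m_1^s$ is $o(1)\Lambda W$, because $\Lambda W\ge h^3$.

What remains is $\frac12bA^3-r^{-2}E\phi_1$. We have $\phi_1=A+O(\Lambda W)$ and $E=\frac12AB+O(\Lambda W^2)$. By \eqref{slowAB} and \eqref{weights},
\begin{align*}
\frac b2A^3-\frac{E\phi_1}{r^2}&=\frac b2\Big(1-\frac1{r^2}\Big)A^3+\frac{A^2(bA-B)}{2r^2}+O(\Lambda W^3)\\
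&=O\big((\mu+\Lambda^{1/2})W^3\big)=O(\sqrt\mu\,\Lambda W).
\end{align*}
Altogether $|G|\lesssim\mu^{2/5}\Lambda W$. Since $\eta$ does not depend on $\mu$, we conclude that $\hat G=G$ for small $\mu$. This proves Theorem \ref{thmexist}. \qed

\section{The Inviscid Limit}\label{seclimit}

\subsection{A Liouville Theorem}

\begin{lemma}\label{liouville}
Let $r,\lambda,a,b\approx1$ and $W>0$ be constants, with $r\ge1$ and $\lambda ab-1\approx W^2$. Let $U$ solve \eqref{fluct} for $x\in\mathbb R$, with $\ep=0$ and $E=-\langle\phi_ym\rangle$. Suppose that $\|U\|_1'\lesssim W$ and $\phi_1\ge W/4$. If $W$ is small enough, then $E$ is constant and
\begin{equation}\label{marginal}
\lambda a\big(b-E/r^2\big)=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $(A,B)=(\phi_1,m_1)$, let $U^p=(-A\sin y,B\cos y)$, and put $Z=\|U-U^p\|_1\lesssim W$. Then $E=\frac12AB+O(Z^2)$, and $Q(U^p)$ has no first harmonic. So
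\begin{equation}\label{frozen}
(1-\p_x^2)^2A=\lambda aB+O(WZ),\qquad\Big(1+\frac{A^2}{2r^2}-\p_x^2\Big)B=bA+O(WZ).
\end{equation}
The function $\Gamma(s)=bs\,(1+s^2/(2r^2))^{-1}$ is increasing on $[0,1]$, which contains the range of $A$. By the maximum principle for bounded functions on $\mathbb R$,
\[
\Gamma(\inf A)-CWZ\le B\le\Gamma(\sup A)+CWZ .
\]
The kernel of $(1-\p_x^2)^{-2}$ is positive and has integral $1$. Hence
\[
\sup A-\lambda a\Gamma(\sup A)\le CWZ,\qquad\inf A-\lambda a\Gamma(\inf A)\ge-CWZ .
\]
Let $A_*=(2r^2(\lambda ab-1))^{1/2}\approx W$ and $B_*=\Gamma(A_*)$. Then
\[
s-\lambda a\Gamma(s)=\frac{s(s+A_*)}{2r^2+s^2}\,(s-A_*),
\]
and the fraction is at least $cW^2$ for $W/4\le s\le1$. It follows that $|A-A_*|+|B-B_*|\lesssim Z/W$.

The pair $(A_*,B_*)$ solves \eqref{frozen} without the error terms. Subtracting, we see that $A-A_*$ and $(B-B_*)/b$ satisfy \eqref{slowsys} with $\Lambda=W^2$ and $w=Z/W$. By these equations and interpolation, their derivatives are $O(w)$ as well. Lemma \ref{lemslow}(b) improves this to
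\[
|A_x|+|A_{xx}|+|A_{xxx}|+|B_x|\lesssim Z .
\]
Consequently $[Q(U^p)]_1\lesssim WZ$, and so $[Q(U)]_1\lesssim WZ$. Also $|E|\lesssim W^2$. Theorem \ref{thmlin} for the harmonics $j\ge2$ now gives $Z\lesssim WZ$, so $Z=0$.

Thus $(A,B)=(A_*,B_*)$ and $E=\frac12A_*B_*$. The equations $A_*=\lambda aB_*$ and $B_*=(b-E/r^2)A_*$ yield \eqref{marginal}.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\rho_0$ so that $\mu$ is small enough for all $\rho\in(1,\rho_0)$. Theorem \ref{thmexist} and \eqref{ansatz} give a classical solution of \eqref{axi} satisfying the no-slip conditions.

By \eqref{axi}, the field which must equal $\nabla P$ in \eqref{NS} is axisymmetric and curl-free, with no $\theta$ component. Its $z$ component is odd in $z$, so it has zero mean in $z$. Hence this field is the gradient of a periodic pressure. We have obtained a solution $\bu^\nu$ of \eqref{NS}, and it is smooth by elliptic regularity.

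We have $\|U\|_1'\lesssim1$, $|N_r|\lesssim1$ and $\nu\approx\ep^2$. So \eqref{ansatz} gives
\[
|\bu^\nu-r^{-1}Ne_\theta|\lesssim\sqrt\nu,\qquad|\nabla\bu^\nu|\lesssim1,
\]
and $r^{-1}Ne_\theta$ is the average of $\bu^\nu$ in $z$. It remains to find the limit of $N$.

Any sequence $\nu\to0$ has a subsequence along which $T\to T_*$, $r_0\to\rho_*$, and $N,a,b$ converge uniformly in $r$ to $N_*,a_*,b_*$. Here $\rho_*-1\approx\mu$. Since $V(r_0)=0$ and $\lambda\to1/k$,
\begin{equation}\label{edge}
a_*b_*=k\quad\text{at }r=\rho_* .
\end{equation}

For $r>\rho_*$ we have $|E|\lesssim W^2=h^2\to0$. By \eqref{ab}, \eqref{abder} and bounded convergence, $b_*$ is constant on $[\rho_*,R]$, and $N_*'=-rb_*$ there.

Now fix $r\in(1,\rho_*)$, and translate $x$ so that this radius corresponds to $x=0$. Locally uniformly in $x$, the coefficients tend to constants, and $W$ tends to $W_*=(\sigma(\rho_*-r))^{1/2}\lesssim\sqrt\mu$. By Theorem \ref{thmexist}, the translates of $U$ are precompact in $\|\cdot\|_1$ on bounded intervals. Every limit point solves the frozen system on $\mathbb R$, with $\|U\|_1'\lesssim W_*$.

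Since $a>1$ near $r$, the first harmonic of $U^s$ disappears in the limit. Theorem \ref{thmpos} then gives $\phi_1\ge W_*/4$, and \eqref{Vbounds} gives $a_*b_*/k-1\approx W_*^2$. So Lemma \ref{liouville} applies to every limit point, and
\begin{equation}\label{Elimit}
E(r)\to r^2\Big(b_*-\frac k{a_*}\Big)>0,\qquad N_r(r)\to-\frac{kr}{a_*}=-\frac{kr^3}{2N_*}.
\end{equation}
By bounded convergence and $N_*(1)=1$, we get $N_*^2=1-\frac k4(r^4-1)$ on $[1,\rho_*]$.

By \eqref{edge}, $N_*$ is $C^1$ across $\rho_*$. So $N_*$ is given by \eqref{profile} with parameters $(\rho_*,k)$. Since $N_*(R)=M_b$ and $(\rho_*,k)$ is close to $(1,4\beta)$, we have $k(\rho_*)=k=k(\rho)$. Strict monotonicity gives $\rho_*=\rho$. The limit is therefore $M_\rho$ for every subsequence, and the whole family converges.

Finally, passing to the limit in \eqref{flux} for $r>\rho$ gives $T_*=2M_\rho(\rho)-\rho M_\rho'(\rho)$. The formula for $T$ in \eqref{mean} and the positivity in \eqref{Elimit} give $T_*>\sigma$. This is \eqref{torque}.
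\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The profiles $M_\rho$ are distinct and depend continuously on $\rho$. The limit in \eqref{torque} is continuous in $\rho$, exceeds $\sigma$, and tends to $\sigma$ as $\rho\to1$. So its values fill an interval. For the last statement, take a sequence $\rho_i$ dense in $(1,\rho_0)$. For each $i$, choose a solution with $\nu_i<1/i$ lying within $1/i$ of $r^{-1}M_{\rho_i}e_\theta$ in $L^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} G. K. Batchelor, On steady laminar flow with closed streamlines at large Reynolds number, J. Fluid Mech. 1 (1956), 177--190.

\bibitem{BGIY} D. Bian, E. Grenier, G. Iooss and Z. Yang, Couette Taylor instabilities in the small-gap regime, arXiv:2601.14806.

\bibitem{CI} P. Chossat and G. Iooss, \emph{The Couette-Taylor Problem}, Springer, 1994.

\bibitem{Dg} K. Deguchi, On high-Taylor-number Taylor vortices, J. Fluid Mech. 967 (2023); arXiv:2212.13662.

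\bibitem{De} J. P. Denier, The structure of fully nonlinear Taylor vortices, IMA J. Appl. Math. 49 (1992).

\bibitem{FGLT1} M. Fei, C. Gao, Z. Lin and T. Tao, Prandtl-Batchelor flows on a disk, Comm. Math. Phys. 397 (2023), 1103--1161.

\bibitem{FGLT2} M. Fei, C. Gao, Z. Lin and T. Tao, Prandtl-Batchelor flows on an annulus, Adv. Math. (2024).

\bibitem{GM} D. G\'erard-Varet and Y. Maekawa, Sobolev stability of Prandtl expansions for the steady Navier-Stokes equations, Arch. Ration. Mech. Anal. 233 (2019).

\bibitem{GXX} C. Gui, C. Xie and H. Xu, A selection principle for 2D steady Euler flows via the vanishing viscosity limit, arXiv:2601.08647.

\bibitem{GI} Y. Guo and S. Iyer, Validity of steady Prandtl layer expansions, Comm. Pure Appl. Math. 76 (2023).

\bibitem{GLMZ} Y. Guo, H. Li, X. Ma and M. Zhang, Validity of three-dimensional axisymmetric steady Prandtl expansion, arXiv:2611.02492.

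\bibitem{GN} Y. Guo and T. Nguyen, Prandtl boundary layer expansions of steady Navier-Stokes flows over a moving plate, Ann. PDE 3 (2017).

\bibitem{HL} P. Hall and W. D. Lakin, The fully nonlinear development of G\"ortler vortices in growing boundary layers, Proc. Roy. Soc. London A 415 (1988).

\bibitem{I} S. Iyer, Steady Prandtl boundary layer expansions over a rotating disk, Arch. Ration. Mech. Anal. 224 (2017).

\bibitem{IM} S. Iyer and N. Masmoudi, Global-in-$x$ stability of steady Prandtl expansions for 2D Navier-Stokes flows, arXiv:2008.12347.

\bibitem{Ma} W. V. R. Malkus, The heat transport and spectrum of thermal turbulence, Proc. Roy. Soc. London A 225 (1954).

\bibitem{PZ} X. Pan and J. Zhao, Vanishing viscosity limit of the 2D stationary Navier-Stokes equations outside a rotating disc and its application, arXiv:2511.12953.

\bibitem{V} W. Velte, Stabilit\"at und Verzweigung station\"arer L\"osungen der Navier-Stokesschen Gleichungen beim Taylorproblem, Arch. Ration. Mech. Anal. 22 (1966).

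\bibitem{Y1} V. I. Yudovich, Secondary flows and fluid instability between rotating cylinders, J. Appl. Math. Mech. 30 (1966).

\bibitem{Y2} V. I. Yudovich, Eleven great problems of mathematical hydrodynamics, Mosc. Math. J. 3 (2003).

\end{thebibliography}

\end{document}
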